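\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{{\rm E}}
\newcommand{\Pb}{{\rm pr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Optimal Distortion of Oblivious Subspace Embeddings in $\ell_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large data matrix is commonly compressed by a random linear map that is drawn without looking at the data. The map should preserve, with probability $1-\delta$, the $\ell_p$ norms of all vectors in any given $d$-dimensional subspace. For $1\le p<2$, the best distortion achievable with $r$ rows has been known only up to logarithmic factors. For constant distortion in $\ell_1$, this leaves the number of rows anywhere between $\exp\{\Omega(\sqrt d)\}$ and $\exp\{\tilde O(d)\}$. We close these gaps using angular measures, as they are used to calibrate heavy-tailed combination tests. Any embedding that works in all ambient dimensions is shown to yield a stable law, whose performance is limited by the total mass of its angular measure alone. For $\delta\le1/3$, the optimal distortion $\kappa$ satisfies
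\[
\kappa^p=1+\frac{\{1+o(1)\}\,d}{L\log\{1/(1-\delta)\}},\qquad L=\log\frac{r}{d+\log(1/\delta)},
\]
as $d/\delta$ and $L$ tend to infinity at arbitrary rates. A matrix of independent $p$-stable entries attains this value. In particular, distortion $1+\varepsilon$ in $\ell_1$ needs $\exp[\Theta\{d/(\varepsilon\delta)\}]$ rows, and with $d^2$ rows and fixed $\delta$ the optimal distortion has order $d/\log d$.
\end{abstract}

\section{Introduction}

Many computations on a tall data matrix depend only on the norms of the vectors in its column space. Regression, preconditioning and low-rank approximation all make use of this fact; see \citet{W14}. When the data arrive in a stream or are spread over several machines, one would like to shorten the columns by a linear map that is chosen in advance. In this paper, we ask how well such a map can preserve the $\ell_p$ norm for $1\le p<2$, the range used in robust estimation.

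Throughout, $p\in[1,2)$ is fixed, $\|\cdot\|$ is the $\ell_p$ norm and $|\cdot|$ is the Euclidean norm. Constants $C$ depend only on $p$, unless a subscript shows otherwise, and may change from line to line.

\begin{definition}[oblivious subspace embedding]
A random $r\times n$ matrix $\Pi$ is a \emph{$(d,\kappa,\delta)$-embedding} if, for every $d$-dimensional subspace $E\subset\R^n$,
\[
\Pb\big(\|x\|\le\|\Pi x\|\le\kappa\|x\|\text{ for all }x\in E\big)\ge1-\delta .
\]
The \emph{optimal distortion} $\kappa_p(d,r,\delta)$ is the infimum of those $\kappa$ for which such an embedding with $r$ rows exists for every $n\ge d$.
\end{definition}

In the Euclidean case, distortion $1+\varepsilon$ takes $\Theta[\{d+\log(1/\delta)\}/\varepsilon^2]$ rows \citep{NN14}. For $p<2$, the constructions use heavy tails, following the stable sketches of \citet{I06}. At constant $\delta$, \citet{SW11} showed that a Cauchy matrix with $O(d\log d)$ rows has distortion $O(d\log d)$ in $\ell_1$. Faster constructions and extensions to $p>1$ were given by \citet{C16} and \citet{MM13}. \citet{WY23} obtained distortion $\tilde O(d^{1/p})$ with $\tilde O(d)$ rows, where $\tilde O$ hides logarithmic factors.

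The closest works to ours are \citet{WW19} and \citet{LWY21}, which contain the best remaining bounds known to us. The former proved that, for constant $\delta$ and large $n$, every embedding has
\[
\kappa^p=\Omega(d/\log^2r),
\]
and achieved distortion $O(d)$ in $\ell_1$ with $O(d^2)$ rows. The latter achieved distortion $1+\varepsilon$ in $\ell_1$ with $\exp[\tilde O\{d/(\varepsilon\delta)\}]$ rows. They noted that this matches the lower bound, which gives $\exp\{\Omega(\sqrt d)\}$ rows, only up to a polynomial in the exponent. Thus neither the exponent for constant distortion nor the order of the distortion for polynomially many rows was determined.

Our main result, Theorem~\ref{t:main}, determines both, together with the leading constant. Write
\begin{equation}\label{e:par}
\lambda:=\log\frac1{1-\delta},\qquad D:=d+\log(1/\delta),\qquad L:=\log(r/D).
\end{equation}
We always take $0<\delta\le1/3$, so that $\delta\le\lambda\le\min(2\delta,1)$. We show that
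\[
\kappa_p(d,r,\delta)^p-1\sim\frac{d}{\lambda L},\qquad \min(d/\delta,L)\to\infty .
\]

The approach comes from a different subject. In their study of combination tests for dependent $p$-values, \citet{CGSS25} write the asymptotic level of a homogeneous test as an integral against the \emph{angular measure} of a regularly varying vector. For a linear statistic of non-negative scores with tail index one, this integral is fixed by the marginals, a property they call \emph{universal calibration}. They also use the construction of \citet{B65}, multiplication by an independent Pareto variable, to realize arbitrary angular measures. Both steps apply here. Feeding an embedding with Pareto-like coefficients turns its columns into an angular measure. The $p$th power of the output norm is then a linear statistic of scores with tail index one. Universal calibration, in a quantitative form, shows that no dependence among the rows can help.

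Other ingredients also have precedents. Testing an embedding on vectors of many sparsities is the method of \citet{WW19}. Averaging over scales to produce $\ell_p$ structure or stable laws goes back to \citet{K76} and \citet{A81}. For the upper bound we use the basis of \citet{L78}, as is standard for embeddings that may depend on the subspace \citep{BLM89}. The idea of controlling the largest contributions for the whole subspace at once, without a net, appears in \citet{LWY21}.

Our sharp lower bound uses compactness and does not say how large $n$ must be. Proposition~\ref{p:finite} gives a bound of the right order for polynomial $n$ in the main range of parameters. The optimal matrices are dense, and we do not study sparsity or running time.

\section{Multivariate regular variation and the calibration of embeddings}

\subsection{Stable vectors and their angular measures}

We first recall some facts about stable laws; see \citet{ST94}. Let $\sigma$ be a finite symmetric measure on the unit sphere of a finite-dimensional normed space, with total mass $a$. Let $\{(t_k,\theta_k)\}$ be a Poisson process with intensity $t^{-2}dt\,\sigma(d\theta)$, $t>0$. The sum of the \emph{jumps} $t_k^{1/p}\theta_k$, in decreasing order of their \emph{sizes} $t_k$, converges to a symmetric $p$-stable vector $Z$, with
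\begin{equation}\label{e:cf}
\E e^{i\ip uZ}=\exp\Big\{-c_p\int|\ip u\theta|^p\sigma(d\theta)\Big\},\qquad c_p=\int_0^\infty\frac{1-\cos t^{1/p}}{t^2}\,dt .
\end{equation}
We call $\sigma$ the angular measure of $Z$, and do not normalize it. The vector $Z$ is multivariate regularly varying, which gives the following formula.

\begin{lemma}[Theorem 4.4.8 of \citealp{ST94}; Lemma 1 of \citealp{CGSS25}]\label{l:hom}
If $h\ge0$ is continuous and positively homogeneous of degree one, then
\[
t\,\Pb\{h(Z)^p>t\}\to\int h(\theta)^p\sigma(d\theta),\qquad t\to\infty .
\]
\end{lemma}

Let $S$ denote the scalar case with $a=1$. Then $t\,\Pb(|S|^p>t)\to1$. Consequently $\E|S|^{p/2}<\infty$, $\E\min(|S|^p,t)\sim\log t$ as $t\to\infty$, and
\begin{equation}\label{e:scalar}
\Pb(|S|^p>t)\le\E\min(1,S^2t^{-2/p})\le C/t,\qquad t>0 .
\end{equation}

Write $Z^\tau$ for the sum of the jumps of size at most $\tau$. The other jumps are independent of $Z^\tau$, and their number is Poisson with mean $a/\tau$. For independent copies, a change of variable in the intensity gives
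\begin{equation}\label{e:scale}
k^{-1/p}(Z_1^\tau+\cdots+Z_k^\tau)\stackrel d=Z^{\tau/k}.
\end{equation}

\subsection{Examples of angular measures}

Two examples will be used. The first describes a column of an embedding and the second a row.

\begin{example}[the norm as a linear combination statistic]
Let $\sigma$ live on the unit sphere of $\ell_p^r$. By \eqref{e:cf}, the $j$th coordinate $Z(j)$ is distributed as $a_j^{1/p}S$, where
\begin{equation}\label{e:cal}
a_j=\int|\theta(j)|^p\sigma(d\theta),\qquad\sum_{j=1}^ra_j=a .
\end{equation}
By Lemma~\ref{l:hom}, the tail constant of $\|Z\|^p=\sum_j|Z(j)|^p$ is $a$. It therefore equals the sum of the marginal tail constants, whatever the dependence. This is universal calibration. For $p=1$, the statistic is a multiple of the Cauchy+ statistic of \citet{CGSS25}.
\end{example}

\begin{example}[the angular measure of a subspace]\label{ex:lewis}
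Let $E\subset\R^n$ have dimension $d$. By \citet{L78}, there are $v_1,\dots,v_n\in\R^d$ such that $z\mapsto(\ip{v_i}z)_{i=1}^n$ maps $\R^d$ onto $E$ and $\sum_{v_i\ne0}|v_i|^{p-2}v_iv_i^\top=I_d$. Let $\sigma_E$ put mass $|v_i|^p$ at $v_i/|v_i|$, and let $\|z\|_E$ be the $\ell_p$ norm of the image of $z$. Then
\begin{equation}\label{e:iso}
\int\theta\theta^\top\sigma_E(d\theta)=I_d,\qquad\sum_i|v_i|^p=d,\qquad\|z\|_E^p=\int|\ip\theta z|^p\sigma_E(d\theta).
\end{equation}
The bound $\ip\theta z^2\le|\ip\theta z|^p|z|^{2-p}$ and H\"older's inequality give
\begin{equation}\label{e:norms}
|z|^p\le\|z\|_E^p\le d^{1-p/2}|z|^p\le\sqrt d\,|z|^p .
\end{equation}
For independent copies $S_i$ of $S$, the angular measure of $Y=\sum_iS_iv_i$ is the symmetrization of $\sigma_E$. Each score $|\ip Yz|^p$ with $\|z\|_E=1$ has tail constant one. By Lemma~\ref{l:hom} and \eqref{e:norms}, their supremum has tail constant at most $d$, with equality for a coordinate subspace. This is the source of the factor $d$ in the main result.
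\end{example}

\subsection{A general approach to arbitrary embeddings}

An embedding need not have independent entries or regularly varying columns. The next result shows that, for the purpose of a lower bound, it can still be replaced by an angular measure.

\begin{proposition}\label{p:reduce}
Suppose that a $(d,\kappa,\delta)$-embedding with $r$ rows exists for every $n\ge d$. Then there is a non-zero finite symmetric measure $\sigma$ on the unit sphere of $\ell_p^r$ such that independent stable vectors $Z_1,\dots,Z_d$ with angular measure $\sigma$ satisfy
\begin{equation}\label{e:reduced}
\Pb\Big(\|u\|\le\Big\|\sum_{l=1}^du_lZ_l\Big\|\le\kappa\|u\|\text{ for all }u\in\R^d\Big)\ge1-\delta .
\end{equation}
\end{proposition}

The proof is in \S\ref{s:reduce} of the Supplementary Material. It applies the embedding to random vectors whose $\ell_p$ mass is spread evenly over many scales. As in Breiman's lemma, $\sigma$ arises from the directions of the columns, weighted by the $p$th powers of their norms.

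\subsection{Universal calibration of the norm}

Let $\sigma$ be a symmetric measure of mass $a>0$ on the unit sphere of $\ell_p^r$. We derive two non-asymptotic consequences of \eqref{e:cal}. Both depend on $\sigma$ only through $a$. The first limits how large the norm can be in the absence of large jumps.

\begin{lemma}\label{l:bulk}
For every real $k\in(0,r]$,
\[
\E\|Z^{a/k}\|^p\le a\big[\{\log(r/k)\}^{1/p}+C\big]^p .
\]
\end{lemma}

\begin{proof}
Since $|\theta|\le\|\theta\|=1$, we have $\E|Z^{a/r}|^2\le Ca(a/r)^{2/p-1}$. As $\|z\|^p\le r^{1-p/2}|z|^p$ on $\R^r$, Jensen's inequality gives $\E\|Z^{a/r}\|^p\le Ca$.

For real numbers $y_i$ and independent uniform signs $\epsilon_i$,
\begin{equation}\label{e:type}
\E\Big|\sum_i\epsilon_iy_i\Big|^p\le\Big(\sum_iy_i^2\Big)^{p/2}\le\sum_i|y_i|^p .
\end{equation}
Apply this to each coordinate, conditionally on the jumps up to sign. By \eqref{e:cal},
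\[
\E\|Z^{a/k}-Z^{a/r}\|^p\le\sum_ja_j\int_{a/r}^{a/k}\frac{dt}t=a\log(r/k).
\]
Minkowski's inequality completes the proof.
\end{proof}

The second says that the tail $a/t$ is present immediately above the bulk of $\|Z\|^p$, even when $t$ is much smaller than the bulk itself.

\begin{lemma}\label{l:excess}
Let $\eta,\rho\in(0,1)$ and $0\le\varepsilon\le(1-\eta)a/\rho$. Then $\pi:=\Pb(\|Z\|^p\notin[1,1+\varepsilon])$ satisfies
\[
\pi\ge\rho e^{-\rho}\big(1-e\pi-C\sqrt\rho/\eta\big).
\]
\end{lemma}

\begin{proof}
Put $\tau=a/\rho$. With probability $e^{-\rho}\ge1/e$, independently of $Z^\tau$, no jump has size above $\tau$. Hence $\E f(Z^\tau)\le e\,\E f(Z)$ for $f\ge0$. In particular,
\[
\Pb(\|Z^\tau\|<1)\le e\pi,\qquad\E|Z^\tau(j)|^{p/2}\le Ca_j^{1/2}.
\]
For scalars, $|z+y|^{p/2}\ge\big||z|^{p/2}-|y|^{p/2}\big|$. Squaring and summing over coordinates gives, for every $y\in\R^r$,
\[
\|Z^\tau+y\|^p\ge\|Z^\tau\|^p+\|y\|^p-2\sum_j|Z^\tau(j)y(j)|^{p/2}.
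\]
Suppose $\|y\|^p>\tau$. By the Cauchy--Schwarz inequality and \eqref{e:cal}, the last sum has mean at most $C(a\|y\|^p)^{1/2}\le C\sqrt\rho\,\|y\|^p$. Thus, with probability at least $1-e\pi-C\sqrt\rho/\eta$,
\[
\|Z^\tau+y\|^p\ge1+(1-\eta)\|y\|^p>1+\varepsilon .
\]
Finally, exactly one jump has size above $\tau$ with probability $\rho e^{-\rho}$. Take $y$ to be that jump.
\end{proof}

\section{Characterizing the optimal distortion}

\subsection{On sums of stable rows over a subspace}\label{s:rows}

The previous section supplies the lower bound. To match it, we need four estimates for a matrix $(S_{ji})$ of independent copies of $S$. Fix $E$ and the vectors $v_i$ of Example~\ref{ex:lewis}, and put
\[
Y_j:=r^{-1/p}\sum_{i=1}^nS_{ji}v_i,\qquad R(z):=\sum_{j=1}^r|\ip{Y_j}z|^p .
\]
Suprema and infima over $z$ are taken over $\|z\|_E=1$. For such $z$, we have $|z|\le1$, and $\ip{Y_j}z$ is distributed as $r^{-1/p}S$. All four estimates are uniform in $n$ and $E$. They are proved in \S\ref{s:rowproofs}.

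\begin{lemma}[a single row]\label{l:tail}
There is a bounded function $\omega$, depending only on $p$, with $\omega(s)\to1$ as $s\to\infty$, such that
\[
r\,\Pb(|Y_1|^p>t)\le\omega(rt/d)\,d/t,\qquad t>0 .
\]
\end{lemma}

\begin{lemma}[truncated rows]\label{l:mod}
For $M>0$, let $\mu:=r\,\E\min(|S|^p/r,M)$ and
\[
U:=\sup_z\Big|\sum_{j=1}^r\min(|\ip{Y_j}z|^p,M)-\mu\Big|.
\]
Then $\E U\le Cd^{4/5}M^{1/5}$ and ${\rm var}(U)\le CdM$.
\end{lemma}

\begin{lemma}[large rows]\label{l:large}
Let $M>0$, $\eta\in(0,1)$ and $J:=\{j:|Y_j|^p>M\}$. Outside an event of probability at most $C\eta^2d/M+C_\eta d^{3/2}/M^2$,
\[
\sup_z\sum_{j\in J}|\ip{Y_j}z|^p\le(1+2\eta)^p\max_j|Y_j|^p .
\]
\end{lemma}

\begin{lemma}[no contraction]\label{l:floor}
For $\eta\in(0,1)$ and $L\ge C_\eta$,
\[
\Pb\big\{\inf_zR(z)\ge(1-\eta)L\big\}\ge1-\eta\delta .
\]
\end{lemma}

By Lemma~\ref{l:large}, the large rows cost only their maximum, and not their sum. In this respect no subspace is asymptotically worse than a coordinate subspace.

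\subsection{Characterization}

\begin{theorem}\label{t:main}
Let $1\le p<2$ and $0<\delta\le1/3$, and define $\lambda$ and $L$ by \eqref{e:par}. For every $\eta>0$ there is $C_\eta$ such that, whenever $\min(d/\delta,L)\ge C_\eta$,
\[
1+(1-\eta)\frac d{\lambda L}\le\kappa_p(d,r,\delta)^p\le1+(1+\eta)\frac d{\lambda L}.
\]
For every $n\ge d$, the upper bound is achieved by a deterministic multiple of a matrix with independent, identically distributed symmetric $p$-stable entries.
\end{theorem}

\begin{proof}
It suffices to prove the asymptotic statement along any sequence of parameters with $d/\delta\to\infty$ and $L\to\infty$. Along such a sequence, $r\to\infty$ and $\lambda/d\to0$.

\medskip\noindent\textbf{Upper bound.}
Fix a small $\eta>0$, and put $b=d/\lambda\ge d$ and $M=\eta b$. By Lemma~\ref{l:tail} and independence, eventually
\begin{equation}\label{e:max}
\Pb\big\{\max_j|Y_j|^p\le(1+\eta^{1/5})b\big\}\ge\exp\Big[-\frac{\{1+o(1)\}\lambda}{1+\eta^{1/5}}\Big]\ge e^{-\lambda+\lambda\eta^{1/5}/3}\ge1-\delta+\tfrac29\lambda\eta^{1/5}.
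\end{equation}
By Lemma~\ref{l:mod} and Chebyshev's inequality, $U\le u:=C\eta^{1/5}b$ outside an event of probability at most
\[
CdM/(\eta^{2/5}b^2)=C\eta^{3/5}\lambda .
\]
The exceptional event of Lemma~\ref{l:large} has probability at most $C\eta\lambda+C_\eta\lambda^2/\sqrt d$. This is $C\eta\lambda+o(\lambda)$, because $\lambda/\sqrt d\le(\lambda/d)^{1/2}$. The exceptional event of Lemma~\ref{l:floor} has probability at most $\eta\lambda$. For small $\eta$, these three probabilities eventually sum to less than the surplus $\frac29\lambda\eta^{1/5}$ in \eqref{e:max}.

Let $R_0:=\max\{\mu-u,(1-\eta)L\}$, which depends on neither $n$ nor $E$. Truncation at $M$ does not affect the rows outside $J$. So with probability at least $1-\delta$, every $z$ with $\|z\|_E=1$ satisfies
\[
R_0\le R(z)\le\mu+u+(1+2\eta)^p(1+\eta^{1/5})b\le R_0+(1+C\eta^{1/5})b .
\]
Hence $\Pi=(rR_0)^{-1/p}(S_{ji})$ is a $(d,\kappa,\delta)$-embedding with
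\[
\kappa^p=1+\frac{1+C\eta^{1/5}}{1-\eta}\cdot\frac d{\lambda L}.
\]
Since $\eta$ can be arbitrarily small, the upper bound follows.

\medskip\noindent\textbf{Lower bound.}
Take any $\kappa>\kappa_p(d,r,\delta)$. Let $\sigma$ be given by Proposition~\ref{p:reduce}, and let $a$ be its mass. We first show that avoiding contraction forces
\begin{equation}\label{e:mass}
\liminf aL\ge1 .
\end{equation}
By passing to subsequences, we may assume that one of the following two cases holds throughout.

Suppose $d\le\log(1/\delta)$. Then $\delta\to0$. Put $k=\frac12\log(1/\delta)$, so that $\log(r/k)=L+O(1)$. With probability $e^{-k}=\sqrt\delta$, the vector $Z_1$ has no jump of size above $a/k$. By \eqref{e:reduced}, Lemma~\ref{l:bulk} and Markov's inequality,
\[
\delta\ge\Pb(\|Z_1\|<1)\ge\sqrt\delta\,\big[1-\{1+o(1)\}aL\big].
\]
This gives \eqref{e:mass}.

Suppose instead that $d>\log(1/\delta)$. Then $d\to\infty$. Let $I$ be the set of those $l\le d$ for which $Z_l$ has no jump of size above $a$. Its cardinality is binomial with parameters $d$ and $1/e$, so it is at least $d/3$ with probability $1-o(1)$. Fix an integer $H\ge1$. On this event, choose $H$ disjoint subsets of $I$ of size $k=\lfloor d/(3H)\rfloor$, by a rule depending only on $I$. For each subset, form $k^{-1/p}\sum_lZ_l$. Given $I$, these sums are independent copies of $Z^{a/k}$, by \eqref{e:scale}. On the event in \eqref{e:reduced}, they all have norm at least one. Again $\log(r/k)=L+O(1)$, so Lemma~\ref{l:bulk} yields
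\[
2/3\le1-\delta\le o(1)+\big[\{1+o(1)\}aL\big]^H .
\]
Thus $\liminf aL\ge(2/3)^{1/H}$ for every $H$, which proves \eqref{e:mass}.

We now turn to dilation. Put $\varepsilon=\kappa^p-1$ and define $\pi$ as in Lemma~\ref{l:excess}. Applying \eqref{e:reduced} to the coordinate vectors gives $(1-\pi)^d\ge e^{-\lambda}$, and hence $\pi\le\lambda/d$. Fix $\eta\in(0,1)$ and let $\rho=(1+\eta)\lambda/d$, which tends to zero. If $\varepsilon\le(1-\eta)a/\rho$, then Lemma~\ref{l:excess} gives $\pi\ge\{1-o(1)\}\rho$, which eventually exceeds $\lambda/d$. Therefore, eventually,
\[
\kappa^p-1>\frac{1-\eta}{1+\eta}\cdot\frac{ad}\lambda .
\]
Together with \eqref{e:mass}, this proves the lower bound, because $\eta$ and $\kappa>\kappa_p(d,r,\delta)$ were arbitrary.
\end{proof}

\section{An application to the number of rows in dimension reduction}

We now specialize Theorem~\ref{t:main} to the three regimes studied in earlier work.

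\begin{corollary}
\begin{enumerate}
\item[(i)] Let $r^*$ be the least number of rows for which $(d,\kappa,\delta)$-embeddings exist for all $n\ge d$. As $d/\delta\to\infty$, uniformly over $1<\kappa\le\kappa_0$ for any fixed $\kappa_0$,
\[
\log r^*\sim\frac d{\lambda(\kappa^p-1)} .
\]
\item[(ii)] For fixed $\delta$ and $c>0$, as $d\to\infty$,
\[
\kappa_p(d,\lceil d^{1+c}\rceil,\delta)\sim\Big(\frac d{c\lambda\log d}\Big)^{1/p}.
\]
\item[(iii)] For fixed $\delta$ and a sufficiently large fixed integer $K$, we have $\kappa_p(d,Kd,\delta)=\Theta(d^{1/p})$ as $d\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), put $\ell=d/\{\lambda(\kappa^p-1)\}$. Since $D\le d/\delta$, we have $\ell\to\infty$ and $\log D=o(\ell)$. For $r=\lceil e^{(1\pm\eta)\ell}\rceil$, Theorem~\ref{t:main} gives
\[
\kappa_p(d,r,\delta)^p-1\sim(\kappa^p-1)/(1\pm\eta).
\]
The claim follows because an embedding can be padded with zero rows. For (ii) and (iii), note that $L\sim c\log d$ and $L\to\log K$, respectively.
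\end{proof}

A more direct argument, given in \S\ref{s:finite}, applies to a single ambient dimension of polynomial size.

\begin{proposition}\label{p:finite}
If a $(d,\kappa,\delta)$-embedding with $r$ rows exists for some $n\ge Cd^2r^2\kappa^{4p/(2-p)}/\delta$, then
\[
\kappa^p\ge\frac d{C\delta\log(2r\kappa)} .
\]
\end{proposition}

For fixed $\delta$ and $d^{1+c}\le r\le e^d$, this has the same order as Theorem~\ref{t:main}. In particular, constant distortion requires $\exp\{\Omega(d)\}$ rows as soon as $n$ exceeds a constant multiple of $d^2r^2$.

\appendix
\section*{Supplementary Material}

This supplement contains the remaining proofs. Proposition~\ref{p:reduce} is proved in \S\ref{s:reduce}, Lemmas~\ref{l:tail}--\ref{l:floor} in \S\ref{s:rowproofs}, and Proposition~\ref{p:finite} in \S\ref{s:finite}.

\section{Proofs}

For a fixed matrix $\Pi$, let $V$ be a uniformly chosen column multiplied by an independent uniform sign, and let $\xi:=\|V\|^p$. We use the following consequence of the triangle inequality twice:
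\begin{equation}\label{e:flip}
\text{if }\|y\|>s,\text{ then at most one of }w+y\text{ and }w-y\text{ has norm at most }s.
\end{equation}

\subsection{Proof of Proposition~\ref{p:reduce}}\label{s:reduce}

\begin{proof}
Here $d,r,\kappa,\delta$ are fixed, and limits are taken as an auxiliary integer $m$ tends to infinity. For $0\le\gamma<1$, define the closed set
\[
G_\gamma:=\Big\{(z_1,\dots,z_d):(1-\gamma)\|u\|\le\Big\|\sum_lu_lz_l\Big\|\le(1+\gamma)\kappa\|u\|\text{ for all }u\in\R^d\Big\}.
\]

\noindent\textbf{Step 1: a random subspace.}
Let $T$ be uniform on $\{m(m+1),m(m+2),\dots,2m^2\}$. Given $T$, take $d$ independent Poisson processes $\{t_{lk}\}_k$ on $[e^{-T},1]$, each with intensity $dt/(Tt^2)$. Give each point an independent uniform sign $\epsilon_{lk}$ and an independent uniform index $i_{lk}\in\{1,\dots,n\}$. With $e_i$ the coordinate vectors of $\R^n$, put
\[
x_l:=\sum_k\epsilon_{lk}t_{lk}^{1/p}e_{i_{lk}},\qquad l=1,\dots,d .
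\]
Choose $n=n(m)$ so large that all indices are distinct with probability $1-o(1)$. Given $T$, the sum $\sum_kt_{lk}$ has mean one and variance at most $1/T\le m^{-2}$. So with probability $1-o(1)$, the $x_l$ have disjoint supports and norms within $\gamma_m:=m^{-1/2}$ of one. For an embedding $\Pi$ independent of this construction,
\begin{equation}\label{e:G}
\Pb\{(\Pi x_1,\dots,\Pi x_d)\in G_{\gamma_m}\}\ge1-\delta-o(1).
\end{equation}
Given $(\Pi,T)$, the vectors $\Pi x_l$ are independent and compound Poisson, with the symmetric L\'evy measure
\[
\nu_m(B)=\frac1T\int_{e^{-T}}^1\Pb(t^{1/p}V\in B)\frac{dt}{t^2},\qquad B\subset\R^r\setminus\{0\}.
\]

\noindent\textbf{Step 2: fixing $\Pi$ and $T$.}
For fixed $\Pi$, let $A(s):=\E\min(\xi,e^s)$, a non-negative and non-decreasing function. Put $s_0=(2\kappa)^p$. Call the pair $(\Pi,T)$ \emph{exceptional} if
\[
A(T)\le3s_0T\quad\text{and}\quad A(T)-A(T-m)>m^{3/2}.
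\]
The intervals $(T-m,T]$ are disjoint. Summing the increments up to the largest exceptional $T$ shows that each $\Pi$ has at most $6s_0\sqrt m$ exceptional values of $T$, out of $m$. Hence exceptional pairs have probability $o(1)$. We may therefore fix, for each large $m$, a non-exceptional pair for which \eqref{e:G} holds conditionally.

For this pair, $\Pb(\|\Pi x_1\|\le2\kappa)\ge3/5$ eventually. Let $\rho:=\nu_m(\|y\|^p>s_0)$. By \eqref{e:flip}, the same probability is at most $e^{-\rho}+(1-e^{-\rho})/2$, so $\rho\le\log5$. On the other hand,
\[
\rho=\frac1T\E\{\min(\xi/s_0,e^T)-1\}_+\ge\frac{A(T)/s_0-1}T .
\]
Thus $A(T)\le3s_0T$. Since the pair is not exceptional, $A(T)-A(T-m)\le m^{3/2}$.

Call $V$ \emph{light} if $\xi\le2e^{T-m}$, and \emph{heavy} otherwise. For heavy $V$, we have $\min(\xi,e^T)\le2\{\min(\xi,e^T)-e^{T-m}\}$. Therefore
\begin{equation}\label{e:light}
\frac1T\E(\xi;\text{light})\le3s_0,\qquad\frac1T\E\{\min(\xi,e^T);\text{heavy}\}\le2m^{-1/2}.
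\end{equation}

\noindent\textbf{Step 3: the angular measure.}
Define the symmetric measure
\[
\sigma_m(B):=\frac1T\E\big(\xi;\ V\text{ light},\ V\ne0,\ V/\|V\|\in B\big).
\]
Its mass is at most $3s_0$. By the substitution $s=t\xi$, the stable law with angular measure $\sigma_m$ has L\'evy measure
\[
\nu_m'(B)=\frac1T\int_0^\infty\Pb(t^{1/p}V\in B,\ V\text{ light})\frac{dt}{t^2}.
\]
The measures $\nu_m$ and $\nu'_m$ differ in three parts: heavy $V$ with $e^{-T}\le t\le1$, light $V$ with $t>1$, and light $V$ with $t<e^{-T}$. We have
\[
\int_{e^{-T}}^\infty\min\{1,(t\xi)^{2/p}\}\frac{dt}{t^2}\le C\min(\xi,e^T),\qquad
\int_0^{e^{-T}}(t\xi)^{2/p}\frac{dt}{t^2}\le C\xi(\xi e^{-T})^{2/p-1}.
\]
Together with \eqref{e:light}, these give
\[
\int\min(1,\|y\|^2)\,|\nu_m-\nu_m'|(dy)\le Cm^{-1/2}+\frac1T+Cs_0e^{-m(2/p-1)}\to0 .
\]
So the difference of the two characteristic exponents tends to zero pointwise.

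Along a subsequence, $\sigma_m$ converges weakly to a finite symmetric measure $\sigma$. By \eqref{e:cf}, $(\Pi x_1,\dots,\Pi x_d)$ then converges in law to $(Z_1,\dots,Z_d)$. The portmanteau theorem gives $\Pb\{(Z_1,\dots,Z_d)\in G_\gamma\}\ge1-\delta$ for every $\gamma>0$. Letting $\gamma\downarrow0$ proves \eqref{e:reduced}, which also forces $\sigma\ne0$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{l:tail}--\ref{l:floor}}\label{s:rowproofs}

\begin{proof}[Proof of Lemma~\ref{l:tail}]
Let $W=\sum_iS_iw_i$, where $w_i=d^{-1/p}v_i$, so that $\sum_i|w_i|^p=1$. We must show that $s\,\Pb(|W|^p>s)$ is bounded and has upper limit at most one as $s\to\infty$, uniformly over such $w_i$.

Let $\omega_0(s):=\sup_{y\ge s}y\,\Pb(|S|^p>y)$, which is bounded and tends to one. The variables $B_i:=|S_iw_i|^p$ satisfy $\sum_i\Pb(B_i>s)\le\omega_0(s)/s$. For $\beta,\gamma\in(0,1)$, put $W'=\sum_iS_iw_i1(B_i\le\beta s)$. By symmetry and \eqref{e:scalar}, $\E|W'|^2\le C(\beta s)^{2/p-1}$.

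We have $|W|^p\le s$ provided that no $B_i$ exceeds $(1-\gamma)^ps$, at most one exceeds $\beta s$, and $|W'|\le\gamma s^{1/p}$. Hence
\[
s\,\Pb(|W|^p>s)\le\frac{\omega_0\{(1-\gamma)^ps\}}{(1-\gamma)^p}+\frac C{\beta^2s}+\frac{C\beta^{2/p-1}}{\gamma^2}.
\]
Let $s\to\infty$, then $\beta\to0$, and then $\gamma\to0$. For boundedness, take $\beta=\gamma=1/2$ when $s\ge1$; the case $s<1$ is trivial.
\end{proof}

Two of the remaining proofs use the class $\mathcal A$ of sets $\{y\in\R^d:|\ip yw|>1\}$, $w\in\R^d$. Each is a union of two half-spaces. So $\mathcal A$ picks out at most $\mathsf s(k):=\{ek/(d+1)\}^{2(d+1)}$ subsets of any $k\ge d+1$ points, and its Vapnik--Chervonenkis dimension is at most $Cd$. We use two standard facts \citep[\S3 and Theorem 5.1]{BBL05}. First, for fixed points $y_1,\dots,y_k$ and independent uniform signs,
\begin{equation}\label{e:vc1}
\E\sup_{A\in\mathcal A}\Big|\sum_{j=1}^k\epsilon_j1_A(y_j)\Big|\le C\sqrt{dk}.
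\end{equation}
Second, if $P_r$ is the empirical law of $r$ independent draws from $P$, then with probability at least $1-\delta'$, all $A\in\mathcal A$ satisfy
\begin{equation}\label{e:vc2}
P(A)-P_r(A)\le2\big[P(A)\{\log\mathsf s(2r)+\log(4/\delta')\}/r\big]^{1/2}.
\end{equation}
Write
\[
N_z(t):=\#\{j:|\ip{Y_j}z|^p>t\},\qquad N(t):=\#\{j:|Y_j|^p>t\}.
\]
For $\|z\|_E=1$, we have $N_z(t)\le N(t)$, and $\E N_z(t)=g(t):=r\,\Pb(|S|^p>rt)\le C/t$. By Lemma~\ref{l:tail}, $\E N(t)\le Cd/t$.

\begin{proof}[Proof of Lemma~\ref{l:mod}]
We claim that
\begin{equation}\label{e:count}
\E\sup_z|N_z(t)-g(t)|\le C(d/t)^{4/5},\qquad t>0 .
\end{equation}
For $t\ge d$, the left-hand side is at most $2\E N(t)\le Cd/t$, which suffices.

For $t\le1/d$, symmetrize and apply \eqref{e:vc1} to the $N(t)$ rows that can be counted. This gives the bound $C\,\E\{dN(t)\}^{1/2}\le Cd/\sqrt t\le C(d/t)^{3/4}$, which also suffices.

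For $1/d<t<d$, put $w=d/t>1$, $s=tw^{1/5}$ and $B=\sum_jY_jY_j^\top1(|Y_j|^p\le s)$. Then
\[
N_z(t)\le N(s)+t^{-2/p}z^\top Bz .
\]
Since $|z|\le1$, \eqref{e:scalar} gives
\[
z^\top(\E B)z\le r\,\E\min(\ip{Y_1}z^2,s^{2/p})\le Cs^{2/p-1}.
\]
By Lemma~\ref{l:tail}, the Frobenius norm satisfies
\[
\E\|B-\E B\|_F^2\le r\,\E(|Y_1|^4;|Y_1|^p\le s)\le Cds^{4/p-1}.
\]
Consequently,
\[
\E\sup_zN_z(t)\le C\frac ds+C\Big(\frac st\Big)^{2/p}\Big\{\frac1s+\Big(\frac ds\Big)^{1/2}\Big\}.
\]
Here $d/s=w^{4/5}$ and $(s/t)^{2/p}\le w^{2/5}$. Also $1/s\le(d/s)^{1/2}$, because $sd\ge1$. So the right-hand side is at most $Cw^{4/5}$. Since $g(t)\le\E\sup_zN_z(t)$, this proves \eqref{e:count}.

Now $U\le\int_0^M\sup_z|N_z(t)-g(t)|\,dt$, which gives the bound on $\E U$. Replacing $Y_j$ by an independent copy $Y_j'$ changes $U$ by at most $\min(|Y_j|^p,M)+\min(|Y'_j|^p,M)$. The Efron--Stein inequality and Lemma~\ref{l:tail} therefore give
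\[
{\rm var}(U)\le2r\,\E\min(|Y_1|^p,M)^2\le CdM .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:large}]
For $j\in J$, let $K_j(\theta):=\ip\theta{Y_j}/|Y_j|$ on the Euclidean unit sphere. By \eqref{e:iso}, $|K_j|\le1$ and $\int K_j^2d\sigma_E=1$. We first show that these functions barely overlap. Put
\[
Q:=\sum_{j,l\in J,\ j\ne l}\int K_j^2K_l^2\,d\sigma_E,\qquad h(\theta):=r\,\E\{K_1(\theta)^2;1\in J\}.
\]
By \eqref{e:scalar} and \eqref{e:norms},
\[
h(\theta)\le r\,\E\min(1,\ip\theta{Y_1}^2M^{-2/p})\le C\|\theta\|_E^p/M\le C\sqrt d/M .
\]
Also $\int h\,d\sigma_E=\E\#J\le Cd/M$. By independence, $\E Q\le\int h^2d\sigma_E\le Cd^{3/2}/M^2$. Define $\gamma$ by $\gamma^{2/p-1}=\eta^3$. By Markov's inequality, outside an event of the stated probability,
\[
\#J\le\eta^{-2},\qquad Q\le\eta\gamma^4 .
\]

Assume these two bounds and take $z$ with $\|z\|_E=1$. The function $f(\theta)=\ip\theta z$ satisfies $|f|\le1$ and $\int|f|^pd\sigma_E=1$. Let $A_j=\{|K_j|>\gamma\}$, and let $p'\in(2,\infty]$ be conjugate to $p$. In $L_{p'}(\sigma_E)$, the norm of $K_j$ is at most one, and that of $K_j1_{A_j^c}$ is at most $\gamma^{1-2/p'}=\eta^3$. By \eqref{e:iso} and H\"older's inequality,
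\[
\frac{|\ip{Y_j}z|}{|Y_j|}=\Big|\int K_jf\,d\sigma_E\Big|\le\Big(\int_{A_j}|f|^pd\sigma_E\Big)^{1/p}+\eta^3 .
\]
Since $\sum_j1_{A_j}\le1+\sum_{j\ne l}1_{A_j\cap A_l}$, we have $\sum_{j\in J}\int_{A_j}|f|^pd\sigma_E\le1+\gamma^{-4}Q\le1+\eta$. Minkowski's inequality now gives
\[
\Big(\sum_{j\in J}\frac{|\ip{Y_j}z|^p}{|Y_j|^p}\Big)^{1/p}\le(1+\eta)^{1/p}+(\#J)^{1/p}\eta^3\le1+2\eta ,
\]
which implies the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:floor}]
Apply \eqref{e:vc2} with $\delta'=\eta\delta$. The function $x\log(2er/x)$ increases for $x\le2r$, and $d\le D\le r$. Hence
\[
\log\mathsf s(2r)+\log(4/\delta')\le K:=C_\eta D(L+1).
\]
So with probability at least $1-\eta\delta$, we have $N_z(t)\ge g(t)-2\{Kg(t)\}^{1/2}$ for all $z$ and $t$. On this event,
\[
R(z)\ge\int_0^{1/K}N_z(t)\,dt\ge\E\min(|S|^p,r/K)-C .
\]
As $r/K=e^L/\{C_\eta(L+1)\}$, the right-hand side is asymptotic to $L$ as $L\to\infty$.
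\end{proof}

\subsection{Proof of Proposition~\ref{p:finite}}\label{s:finite}

\begin{proof}
Choose $C_1$ with $C_1^{p/2-1}\le1/100$, and let $N=2^q$ be the least power of two exceeding $C_1r\kappa^{2p/(2-p)}$. A \emph{flat vector of length $k$} is a sum of $k$ independent, uniformly chosen signed coordinate vectors of $\R^n$. Say that such a vector $x$ \emph{fails} if $\|\Pi x\|^p\notin[k,\kappa^pk]$.

Consider two experiments. The first draws one flat vector of length $N$. The second draws $d$ independent flat vectors, with independent lengths uniform on $\{1,2,4,\dots,2^q\}$. In each, a coordinate is repeated with probability at most $(dN)^2/n\le\delta/20$. So in each, some vector fails with probability at most $1.05\delta$. Fix a value of $\Pi$ for which the two failure probabilities sum to at most $2.1\delta\le0.7$.

Let $F_i:=2^i\,\Pb(\xi>\kappa^p2^i)$. By \eqref{e:flip}, a flat vector of length $2^i$ fails with probability at least $(1-e^{-F_i})/2\ge\min(1,F_i)/4$. Since $-\log(1-2.1\delta)\le4\delta$, the second experiment gives
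\[
\sum_{i=0}^q\min(1,F_i)\le\beta:=16(q+1)\delta/d .
\]
Suppose that $\beta\kappa^p\le1/100$. Then $\sum_iF_i\le\beta$.

In the first experiment, $\Pi x$ is a sum of $N$ independent copies of $V$. Split them into three classes.
\begin{enumerate}
\item A summand with $\xi>\kappa^pN$ occurs with probability at most $F_q\le\beta$.
\item By \eqref{e:type}, the summands with $\kappa^p<\xi\le\kappa^pN$ have a sum whose norm has $p$th moment at most $N\sum_{i<q}2\kappa^pF_i\le2N\kappa^p\beta$.
\item By comparison with the Euclidean norm, the corresponding moment for the summands with $\xi\le\kappa^p$ is at most $r^{1-p/2}(N\kappa^2)^{p/2}\le N/100$.
\end{enumerate}
Markov's inequality gives
\[
\Pb(\|\Pi x\|^p\ge N)\le\beta+2(2\kappa^p\beta+1/100)<0.3 ,
\]
which contradicts the choice of $\Pi$. Hence $\beta\kappa^p>1/100$. The claim follows from $q+1\le C\log(2r\kappa)$.
\end{proof}

\end{document}
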